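\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\STr}{{\rm STr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cM}{{\cal M}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cY}{{\cal Y}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\LARGE Metastability of Non-abelian Brane Intersections}

\vspace{1cm}
ABSTRACT
\end{center}
We study the stability of the non-supersymmetric fuzzy funnels in which D-strings end on D5-branes or D7-branes. At leading order for large matrices, we compute the second variation of the full non-abelian Born-Infeld energy for arbitrary fluctuations, and prove that it is strictly positive up to gauge transformations. We then show that the D5$\perp$D1 intersection is nevertheless not a global minimum of the energy. For a sufficiently large number $n$ of D5-branes, detaching $n(n-1)/2$ D-strings and moving them a distance $L$ lowers the energy by at least $n^2T_1L/20$, up to a constant, while the D5-brane fields far away are unchanged.

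\section{Introduction}

The non-abelian Born-Infeld action \cite{action} allows coincident D-strings to open up into branes of higher dimension. The resulting ``fuzzy funnels'' have a noncommutative $2k$-sphere as their cross-section, and describe D-strings ending on D$(2k+1)$-branes. For $k=1$ the funnel is supersymmetric \cite{core}. The D5$\perp$D1 funnel ($k=2$) was found by Constable, Myers and Tafjord \cite{cmt}, who also gave a dual description as a spike on $n$ D5-branes carrying a homogeneous instanton. The D7$\perp$D1 funnel ($k=3$) was constructed in ref.~\cite{cook}.

The last two systems break supersymmetry, and so their stability is a dynamical question. The evidence offered in ref.~\cite{cmt} was an energy bound, derived within the spherically symmetric ansatz. Later work on general fluctuations used the lowest order, or Yang-Mills, equations of motion. Bhattacharyya and de Mello Koch \cite{fluct} found numerically that there are no tachyons for the smallest matrices. Gimenez-Grau, Kristjansen, Volk and Wilhelm \cite{gkvw} obtained the whole $k=2$ spectrum analytically, for matrices of any size, in the T-dual D3-D7 setting. The lowest order equations, however, hold only in the narrow throat of the funnel. Moreover, their spectrum contains a tower of massless modes, whose fate depends on the terms that were dropped. To our knowledge, the full action has been used only for the radial mode and for motion transverse to both sets of branes \cite{cmt,fluct,prt}.

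In this paper, we obtain two results which go beyond these approximations. The first is that {\it at leading order for large matrices, the D5$\perp$D1 and D7$\perp$D1 funnels are linearly stable in the full Born-Infeld theory}. This covers the whole length of the funnel, all eight scalars and the gauge field, and all harmonics, including those with no counterpart on a commutative sphere. The precise statement is the inequality (\ref{main}).

The second result is that {\it for all sufficiently large $n$, the D5$\perp$D1 spike is not a global minimum}. In fact, the energy is unbounded below among configurations which have the same number of D-strings and agree with the spike outside a bounded region of the D5-branes. The precise statement is the inequality (\ref{split}). Thus the minimum energy property of ref.~\cite{cmt} extends to infinitesimal deformations without spherical symmetry, but fails for finite ones. It is in this sense that we call the intersection metastable.

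Several of our tools are borrowed. The large matrix geometry is that of refs.~\cite{ram,horam}, and an expansion like ours was made around the fuzzy two-sphere in ref.~\cite{prt}. The use of Casimirs to evaluate the Yang-Mills second variation goes back to Laquer \cite{laquer}. The idea of lowering an energy by splitting a point defect comes from work of Brezis, Coron and Lieb on harmonic maps \cite{bcl}. In five-dimensional Yang-Mills theory, Petrache \cite{petrache} proved that the defect of unit charge does minimize the energy.

The paper is organized as follows. Section~2 reviews the funnels. We compute the energy of fluctuations in Section~3 and prove its positivity in Section~4. The split configurations are constructed in Section~5, and Section~6 discusses the scope of the results. Appendix A derives some identities on the fuzzy sphere, and Appendix B proves two spectral inequalities.

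\section{Review of the fuzzy funnels}

The action for $N$ D-strings is \cite{action}
\begin{equation}
S_{\rm D1}=-T_1\int d\tau d\sigma\,\STr\left[-\det\begin{pmatrix}
\eta_{ab}+\lambda F_{ab}&\lambda D_a\Phi^j\\
-\lambda D_b\Phi^i&\delta^{ij}+i\lambda[\Phi^i,\Phi^j]\end{pmatrix}\right]^{1/2},
\label{act}
\end{equation}
with $\lambda=2\pi\ell_s^2$. Throughout, $k=2$ or 3. The funnel has $\Phi^i\propto G^i$ for $i=1,\ldots,2k+1$. Here the $G^i$ represent the gamma matrices in the $SO(2k+1)$ representation of highest weight $(n/2,\ldots,n/2)$ \cite{clt,ram}.

As $n\to\infty$, the matrices become functions on $\cM=SO(2k+1)/U(k)=SO(2k+2)/U(k+1)$ \cite{ram,horam}. A point of $\cM$ is a unit vector $x$ together with a complex structure on the tangent space of $S^{2k}$ at $x$. The latter is an antisymmetric matrix $J$ with $Jx=0$ and $J^2=-1+xx^T$. The dictionary is
\begin{equation}
G^i\to nx^i,\qquad [\ ,\ ]\to\frac{2i}{n}\{\ ,\ \},\qquad \frac1N\STr\to\av{\ \cdot\ },
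\end{equation}
where $\av{\,\cdot\,}$ is the invariant average on $\cM$, and the Poisson brackets are those of $so(2k+2)$:
\begin{equation}
\{x^i,x^j\}=J^{ij},\qquad\{J^{ij},x^l\}=\delta^{il}x^j-\delta^{jl}x^i .
\label{pb}
\end{equation}
We measure $\tau$, $\sigma$ and $X^i=\lambda\Phi^i$ in units of $\ell_*=(n\lambda/2)^{1/2}$, and energy in units of $NT_1\ell_*$. At leading order in $1/n$, the static energy is then
\begin{equation}
E=\int d\sigma\av{\sqrt{\det(1+\Theta)}},\qquad
\Theta^{\sigma i}=-\Theta^{i\sigma}=D_\sigma X^i,\quad\Theta^{ij}=\{X^i,X^j\}.
\label{en}
\end{equation}
(The determinant is insensitive to the overall sign of the block $\Theta^{ij}$.) This is the same order at which the funnels were constructed in refs.~\cite{cmt,cook}. No expansion in the size of the fields has been made.

For $X^i=R(\sigma)x^i$, define
\begin{equation}
p=R',\qquad h=1+R^4,\qquad H=h^{k/2}.
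\end{equation}
The energy density is $H\sqrt{1+p^2}$, and the funnel is the solution of the full equations of motion with
\begin{equation}
p=-\sqrt{H^2-1},\qquad p'=2kR^3h^{k-1}.
\label{prof}
\end{equation}
The radius diverges at $\sigma=0$, where the D$(2k+1)$-branes lie, and falls as $1/\sigma$ in the throat. The lowest order equations correspond to setting $h=1$ in the second relation.

\section{Linearized fluctuations}

We need a little calculus on $\cM$. Let $\nabla_\alpha$ denote the derivative along $S^{2k}$ with $J$ parallel transported, where Greek indices refer to an orthonormal tangent frame. Then $\nabla J=0$, and
\begin{equation}
D^i\equiv\{x^i,\ \cdot\ \}=J^{ij}\nabla_j .
\label{Di}
\end{equation}
Both $D^i$ and $\nabla_\alpha$ may be integrated by parts inside $\av{\,\cdot\,}$ (see Appendix A). For a two-form $\psi$, we write $\|\psi\|^2=\frac12\psi_{\alpha\beta}\psi_{\alpha\beta}$. Its parts commuting and anticommuting with $J$ are denoted $\psi_+$ and $\psi_-$.

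Consider an arbitrary smooth perturbation of the scalars and of $A_\sigma$, with compact support in $0<\sigma<\infty$. We remove $A_\sigma$ by a gauge transformation which is trivial near $\sigma=0$. The fluctuation of the $2k+1$ excited scalars can then be written
\begin{equation}
\delta X^i=a^i=\xi x^i+t^i,\qquad x\cdot t=0 .
\end{equation}
It vanishes near $\sigma=0$. At large $\sigma$ it is pure gauge, $a^i=RD^i\epsilon$ with $\epsilon'=0$. Hence $\xi$ has compact support and $t=O(R)$ in the throat. All boundary terms at $\sigma=\infty$, including the one in the first variation, are $O(R^3)$ and vanish. It is convenient to define
\begin{equation}
\begin{gathered}
t=Jb,\qquad\omega_{\alpha\beta}=\nabla_\alpha b_\beta-\nabla_\beta b_\alpha,\qquad w=t-\nabla\xi,\\
\psi=2\xi J+J\omega J^T,\qquad\Xi=\tfrac12J_{\alpha\beta}\psi_{\alpha\beta}=2k\xi+\nabla\cdot t .
\end{gathered}
\end{equation}

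We work in the frame formed by the $\sigma$ direction, $x$ and the tangent directions. By eq.~(\ref{Di}), the change $\vartheta$ in $\Theta$ has the linear terms
\begin{equation}
\vartheta^{\sigma x}=\xi',\qquad\vartheta^{\sigma\alpha}=t'_\alpha,\qquad
\vartheta^{x\alpha}=R\,(Jw)_\alpha,\qquad\vartheta^{\alpha\beta}=R\,\psi_{\alpha\beta},
\label{lin}
\end{equation}
and $\vartheta^{ij}$ also has the quadratic term $\{a^i,a^j\}$. With $K=(1+\Theta)^{-1}$, the energy density is
\begin{equation}
H^2\left[1+\tfrac12\tr K\vartheta+\tfrac18(\tr K\vartheta)^2-\tfrac14\tr(K\vartheta K\vartheta)+\ldots\right].
\end{equation}
The matrix $K$ is block diagonal. It equals $(1-R^2J)/h$ on the tangent space, and $(1-p\varepsilon)/H^2$ on the $(\sigma,x)$ plane, where $\varepsilon_{\sigma x}=-\varepsilon_{x\sigma}=1$. To second order, then,
\begin{align}
\tfrac12\tr K\vartheta&=\frac{p\,\xi'}{H^2}+\frac{R^3\,\Xi}{h}+\frac{R^2}{2h}J^{ij}\{a^i,a^j\},\\
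-\tfrac14\tr(K\vartheta K\vartheta)&=\frac{(1-p^2)\xi'^2}{2H^4}
+\frac{|t'|^2+R^2|w|^2+2pR^3w\cdot t'}{2H^2h}\nonumber\\
&\quad+\frac{R^2}{2h^2}\left[(1-R^4)\|\psi_+\|^2+h\|\psi_-\|^2\right].
\end{align}
Setting $I=\av{J^{ij}\{a^i,a^j\}}$, we find the quadratic part of the energy,
\begin{align}
E_2=\int d\sigma\bigg\{&\av{\frac{\xi'^2}{2H^2}+\frac{|t'|^2+R^2|w|^2}{2h}}
+\frac{pR^3}{h}\av{\xi'\,\Xi+w\cdot t'}\nonumber\\
&+\frac{R^2h^{k-2}}{2}\Big[\av{R^4\Xi^2+(1-R^4)\|\psi_+\|^2+h\|\psi_-\|^2}+hI\Big]\bigg\}.
\label{raw}
\end{align}

This expression has no evident sign. To simplify it, we introduce quadratic forms which involve neither $R$ nor derivatives in $\sigma$:
\begin{equation}
\begin{gathered}
S=\av{\|\omega_+\|^2-\tfrac12(\nabla\cdot t)^2+(k-2)|t|^2},\\
U=\av{|\nabla\xi|^2-2k\xi^2},\qquad W=\av{|w|^2},\\
Z=\tfrac12(W-U)=\av{k\xi^2+\xi\nabla\cdot t+\tfrac12|t|^2}.
\end{gathered}
\label{forms}
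\end{equation}
They satisfy
\begin{align}
\av{\xi'\,\Xi+w\cdot t'}&=Z',\label{id1}\\
\av{2\|\psi_+\|^2-\Xi^2}&=2S-4(k-2)Z,\label{id2}\\
I&=\av{\|\psi_+\|^2-\|\psi_-\|^2-\Xi^2}+2(2k-1)Z.\label{id3}
\end{align}
The first identity is an integration by parts. The second follows from
\begin{equation}
\|\psi_+\|^2=4k\xi^2+4\xi\nabla\cdot t+\|\omega_+\|^2,\qquad\|\psi_-\|=\|\omega_-\|,
\label{norms}
\end{equation}
and the third is proved in Appendix A. On substituting them, $\psi_-$ cancels, and the second line of eq.~(\ref{raw}) becomes
\[
R^2h^{k-2}\left[S-2(k-2)Z+(2k-1)hZ\right].
\]
Finally we integrate the $Z'$ term by parts. From eq.~(\ref{prof}),
\begin{equation}
\left(\frac{pR^3}{h}\right)'=R^2\left[(2k-1)h^{k-1}-2(k-2)h^{k-2}+\frac1h-\frac4{h^2}\right].
\end{equation}
The terms in $Z$ which grow with $h$ cancel, and we are left with
\begin{equation}
\boxed{\ E_2=\int d\sigma\left\{\av{\frac{\xi'^2}{2H^2}+\frac{|t'|^2}{2h}}
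+\frac{R^2}{h^2}\left[h^kS+2W+\frac{h-4}{2}\,U\right]\right\}.\ }
\label{master}
\end{equation}
In the throat, the expression in square brackets reduces to
\begin{equation}
V=S+2W-\tfrac32U .
\label{V}
\end{equation}

There are two simple checks of this result. A constant $a^i$ has $S=W=U=0$, as translation invariance requires. For $k=2$, the throat has $R^2=1/2\sigma^2$, so that the eigenvalues of $V$ are the values of $\sigma^2m^2$. Constant $\xi$ gives 6, while the modes $\xi\propto x^1$, $t\propto\nabla x^1$ give 0 and 10. These agree with the spectrum of ref.~\cite{gkvw}.

\section{Stability of the funnels}

In Appendix B, we prove that for all fluctuations
\begin{equation}
S\ge0\qquad{\rm and}\qquad V\ge0 .
\label{ineq}
\end{equation}
We also show there that the functions in a given representation of $SO(2k+1)$ are eigenfunctions of $-\nabla^2$, with an eigenvalue $\Lambda\ge2$ unless they are constant.

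Since $E_2$ is rotationally invariant, inequivalent representations do not mix, and we may treat each separately. Within one of them, $U=(\Lambda-2k)\av{\xi^2}$. There are two cases.

Suppose first that $\Lambda\ge2k$, so that $U\ge0$. The square bracket in eq.~(\ref{master}) equals
\begin{equation}
V+(h^k-1)S+\tfrac12(h-1)U,
\end{equation}
and each term is non-negative because $h\ge1$. Hence the Born-Infeld corrections can only increase this bracket above its value in the throat.

Now suppose that $\Lambda<2k$. We discard the non-negative terms $S$ and $W$. The remaining terms in $\xi$ are
\begin{equation}
\frac{\Lambda}{2k}\int d\sigma\av{\frac{\xi'^2}{2H^2}}
+\left(1-\frac{\Lambda}{2k}\right)\int d\sigma\av{\frac{\xi'^2}{2H^2}+\frac{kR^2(4-h)}{h^2}\,\xi^2}.
\label{low}
\end{equation}
The second integral is controlled by the translation mode along $\sigma$. Indeed, eq.~(\ref{prof}) gives
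\begin{equation}
\left(\frac{p'}{H^2}\right)'=\frac{2kR^2(4-h)}{h^2}\,p .
\end{equation}
Since $p$ never vanishes, an integration by parts turns that integral into $\int d\sigma\av{p^2[(\xi/p)']^2/2H^2}$.

Writing $\bar\xi=\av{\xi}$ and $\tilde\xi=\xi-\bar\xi$, we can combine the two cases into
\begin{equation}
\boxed{\ E_2\ \ge\ \int d\sigma\left\{\av{\frac{|t'|^2}{2h}+\frac{\tilde\xi'^{\,2}}{2kH^2}}
+\frac{p^2}{2H^2}\left[\left(\frac{\bar\xi}{p}\right)'\right]^2\right\}.\ }
\label{main}
\end{equation}
As $a^i$ vanishes near $\sigma=0$, the right hand side is zero only if $a^i\equiv0$. In that case the original perturbation was pure gauge.

It remains to consider the overall transverse scalars $a^m=\delta X^m$, with $m>2k+1$. They decouple at quadratic order by reflection symmetry. They enter through $\vartheta^{\sigma m}=a^{m\prime}$ and $\vartheta^{\alpha m}=RD^\alpha a^m$, and contribute
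\begin{equation}
\frac12\int d\sigma\av{(a^{m\prime})^2+R^2h^{k-1}|\nabla a^m|^2},
\end{equation}
which is also positive. Thus the full second variation of the energy (\ref{en}) is strictly positive up to gauge transformations.

For time dependent fields, choose the gauge $A_\tau=0$ and let $e=(\dot A_\sigma,\dot X^i)$. The determinant in eq.~(\ref{act}) acquires a factor $1-e^TKe$. The quadratic Lagrangian is therefore $E_{\rm kin}$ minus the static second variation, where
\begin{equation}
E_{\rm kin}=\frac12\int d\sigma\av{\dot A_\sigma^2+\dot\xi^2+h^{k-1}|\dot t|^2+h^k(\dot a^m)^2}.
\end{equation}
The conserved energy of the linearized motion is a sum of two non-negative terms. Hence $E_{\rm kin}$ stays bounded, and no fluctuation of finite energy grows exponentially.

\section{D5-brane spikes shedding D-strings}

We now turn to finite deformations of the D5$\perp$D1 system, using the $U(n)$ theory on $n$ D5-branes. (For large $n$, this number agrees with the label $n$ used above \cite{cmt}.) Far from the D-strings the fields are weak. The energy above that of flat branes is then $T_1\cY$, where
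\begin{equation}
\cY=\frac{1}{16\pi^2}\int d^5x\,\Tr F_{\mu\nu}F_{\mu\nu}.
\end{equation}
The end of a bundle of D-strings appears as a point source of instanton number, that is, a Yang monopole \cite{yang}. We first lower $\cY$ by splitting the source, and then restore the spikes.

\medskip
\noindent{\bf The ansatz:}

Write $\mathbb R^5=\mathbb R\times\mathbb R^4$, with coordinate $y$ on the first factor and radius $\rho$ on the second. Let $e^a$ be invariant one-forms on the unit three-sphere, with $de^a=\epsilon_{abc}e^b\wedge e^c$. Following the symmetry reduction of ref.~\cite{kron}, we set $A=2\phi_a(y,\rho)e^a$ with $\phi_a$ hermitian. With $F=dA+iA\wedge A$, one finds
\begin{equation}
\cY=\int dV\,\Tr\left[|\nabla\phi_a|^2+\frac{4}{\rho^2}B_aB_a\right],\qquad
B_a=\phi_a+\tfrac i2\epsilon_{abc}[\phi_b,\phi_c].
\end{equation}
In this section $dV=\rho\,d\rho\,dy$ and $\nabla=(\partial_y,\partial_\rho)$. The field is regular on the axis wherever $\phi_a$ approaches a fixed representation of $su(2)$ with $O(\rho^2)$ corrections, since a representation gives a pure gauge. The instanton number on a sphere centered on the axis is the difference of $\frac23\Tr\phi_a\phi_a$ between its two poles.

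Let $(r,\theta)$ be polar coordinates about the origin $O$, with $y=r\cos\theta$. The gauge field of the spike of ref.~\cite{cmt} is
\begin{equation}
\phi_a=fT_a,\qquad f=\sin^2(\theta/2),
\end{equation}
where $T_a$ is the representation of spin $j=(n-1)/2$. It carries $N=n(n^2-1)/6$ D-strings. The function $f$ obeys
\begin{equation}
|\nabla f|^2=\frac{4f^2(1-f)^2}{\rho^2},\qquad
\frac1\rho\nabla\cdot(\rho\nabla f)=\frac{4f(1-f)(1-2f)}{\rho^2}.
\label{fid}
\end{equation}

Our deformation decouples one D5-brane from the others inside a bounded region. Take $\phi_3={\rm diag}(d_1,\ldots,d_n)$, and let the only nonzero entries of $\phi_1+i\phi_2$ be $c_m$ in the positions $(m,m+1)$. For $m=1,\ldots,n-1$, set
\begin{equation}
c_m=f\sqrt{m(n-1-m+\eta)},\qquad d_m=\tfrac12f\,(n+\eta-2m),\qquad d_n=-jg .
\label{ans}
\end{equation}
Here $\eta=\chi^2$, and the functions $\chi$ and $g$ are independent of $n$, with
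\begin{equation}
0\le\chi\le1,\qquad\chi\,(f-g)=0 .
\label{con}
\end{equation}
Where $\chi=1$, this is the original field. Where $\chi=g=0$, it is $fT'_a$, with $T'_a$ the sum of the $(n-1)$-dimensional and the trivial representations.

The entries of $B_3$ are $d_m-\frac12(c_m^2-c_{m-1}^2)$, with $c_0=c_n=0$. They equal $(1-f)d_m$ for $m<n$, and the last one is $-j(g-\eta f^2)$. The entries of $B_1+iB_2$ are $c_m(1-d_m+d_{m+1})$. They equal $(1-f)c_m$ for $m<n-1$, and by eq.~(\ref{con}) the last one is $[1-f+\frac12f(1-\eta)]c_{n-1}$. With $\alpha=\Tr T'_aT'_a=n(n-1)(n-2)/4$, summing over $m$ gives the exact expressions
\begin{align}
\Tr|\nabla\phi_a|^2&=\alpha|\nabla f|^2+nj\,\nabla f\cdot\nabla(\eta f)+j^2|\nabla g|^2\nonumber\\
&\quad+\frac j2|\nabla(\eta f)|^2+f^2|\nabla\chi|^2\sum_{m=1}^{n-1}\frac{m\eta}{n-1-m+\eta},\label{ex1}\\
\Tr B_aB_a&=(\alpha+nj\eta)f^2(1-f)^2+j^2(g-\eta f^2)^2\nonumber\\
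&\quad+\frac j2\eta^2f^2(1-f)^2+2j\eta(1-\eta)f^3\left[1-f+\tfrac14(1-\eta)f\right].\label{ex2}
\end{align}
The sum in eq.~(\ref{ex1}) is at most $n(2+\ln n)$.

Now subtract the values at $\chi=1$, $g=f$. The terms in $\alpha$ cancel. We use $nj=2j^2+j$, and integrate $\nabla f\cdot\nabla[(1-\eta)f]$ by parts with the help of eq.~(\ref{fid}). The change in $\cY$ is then
\begin{equation}
\begin{gathered}
\Delta\cY=j^2\,\cD+O(n\ln n),\\
\cD=\int dV\left\{|\nabla g|^2+\frac4{\rho^2}\Big[(g-\eta f^2)^2-2f^2(1-f)(1-\eta f)\Big]\right\},
\end{gathered}
\label{Ddef}
\end{equation}
provided the integrals in the remainder converge, which we check below. Note that $\cD$ contains no derivative of $\chi$.

\medskip
\noindent{\bf Lowering the energy:}

Let $P$ be the point $y=-1$ on the axis, and let $(r_1,\theta_1)$ be polar coordinates about it. For constants $\kappa>1+\epsilon>1$, define
\begin{equation}
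g_0=\kappa\tan^2(\theta_1/2),\qquad u=g_0/f,\qquad g=\min(f,g_0).
\end{equation}
We take $\chi=0$ for $u\le1$, $\chi=(u-1)/\epsilon$ in the layer $1\le u\le1+\epsilon$, and $\chi=1$ beyond it. This satisfies eq.~(\ref{con}). In terms of $v=r_1+r\ge1$ and $s=r_1-r\in[-1,1]$,
\begin{equation}
u=\frac{2\kappa(v-1)(v-s)}{(v+1)^2(1+s)},\qquad
\tan\frac\theta2\,\tan\frac{\theta_1}2=\frac{1-s}{1+s}.
\label{bip}
\end{equation}
So $u$ vanishes on the segment $PO$, increases with $v$, and is at least $\kappa(v-1)^2/(v+1)^2$. The deformation therefore has bounded support. The region $\Omega=\{u<1\}$ is bounded by the axis and by a curve running from $P$ to a point with $y>0$.

On the axis, $\phi_a$ equals $T_a$ for $y<-1$, $T'_a$ for $-1<y<0$, and zero for $y>0$, with $O(\rho^2)$ corrections. Hence the gauge field is locally Lipschitz, in a suitable gauge, away from two sources at $O$ and $P$. Their charges are
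\begin{equation}
N_O=\frac{n(n-1)(n-2)}6,\qquad N_P=\frac{n(n-1)}2,\qquad N_O+N_P=N.
\end{equation}
In $\Omega$ we have $\theta_1<\pi/2$, so $g_0\le\kappa\rho^2/r_1^2$. The layer reaches $P$ inside a cone which avoids the axis. Otherwise it meets the axis only at $y>0$, where $f=O(\rho^2)$. Consequently every term above is bounded by a constant times $r^{-2}+r_1^{-2}$, which is integrable, and the integration by parts leaves no boundary term.

As $\epsilon\to0$, dominated convergence gives $\cD\to\cD_\kappa$, where
\begin{align}
\cD_\kappa&=\int_\Omega dV\,\frac{8g_0^2-8f^2(1-f)}{\rho^2}\nonumber\\
&=\int_\Omega dr_1\,d\theta_1\,\partial_{\theta_1}(2g_0^2)-\int_\Omega dr\,d\theta\,\partial_\theta(2f^2).
\end{align}
Here we used $\partial_{\theta_1}g_0=2g_0/\sin\theta_1$ and $\partial_\theta f=2f(1-f)/\sin\theta$. By Stokes' theorem, $\cD_\kappa=2\oint(f^2dr-g_0^2\,dr_1)$, taken counterclockwise in the $(y,\rho)$ plane. On the axis $g_0=0$, while $f=1$ on $PO$ and $f=0$ beyond $O$. This part of the contour contributes $-2$. On the curve we have $g_0=f$, and so
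\begin{equation}
\cD_\kappa=-2+2\int_{-1}^1f^2\,ds .
\end{equation}
Along the curve, eq.~(\ref{bip}) gives $(1-s)/(1+s)=f/\sqrt{\kappa(1-f)}$. Integrating by parts,
\begin{equation}
\cD_\kappa=-2+8\int_0^1\frac{f\sqrt{\kappa(1-f)}}{f+\sqrt{\kappa(1-f)}}\,df .
\end{equation}
This is continuous at $\kappa=1$, where the substitution $f=1-z^2$ yields
\begin{align}
\cD_1&=-2+16\int_0^1dz\left[z^2+z+1-\frac{1+2z}{1+z-z^2}\right]\nonumber\\
&=\frac{82}3-\frac{128}{\sqrt5}\ln\frac{1+\sqrt5}2=-0.2128\ldots
\end{align}
We can therefore fix $\kappa$, and then $\epsilon$, so that $\cD<-0.21$. By eq.~(\ref{Ddef}),
\begin{equation}
\Delta\cY<-n^2/20
\label{ym}
\end{equation}
for all sufficiently large $n$. Removing the trace of $\phi_a$ can only reduce $\cY$, so the same holds for the gauge group $SU(n)$.

\medskip
\noindent{\bf Restoring the spikes:}

Fix such an $n$. In balls of radius $\delta$ about $O$ and $P$, replace the gauge field by the radial extension of a self-dual field on $S^4$ with the same charge. Interpolate linearly to the field (\ref{ans}) between the radii $\delta$ and $2\delta$. This is possible because $U(n)$ bundles on $S^4$ are classified by their instanton number. After rescaling these shells to unit size, the fields have Lipschitz norms bounded independently of $\delta$. Thus $\cY$ changes by $O(\delta)$, and we fix $\delta$ small enough that eq.~(\ref{ym}) still holds. Now dilate the configuration by a factor $L$. This puts the sources a distance $L$ apart, and multiplies $\Delta\cY$ by $L$.

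Consider a radially extended self-dual field of charge $q$, and displace all the branes by $\sigma(r)$. As observed in Section~4 of ref.~\cite{cmt}, the angular part of the Born-Infeld determinant is then a perfect square. Its symmetrized trace can be integrated over the sphere without assuming homogeneity, with the exact result
\begin{equation}
E=\int dr\,M(r)\sqrt{1+\sigma'^2},\qquad M=\tfrac{8\pi^2}{3}nT_5r^4+qT_1 .
\end{equation}
We choose the spike profile $\sigma'=-qT_1/\sqrt{M^2-q^2T_1^2}$, which falls off as $\sigma=O(r^{-3})$. Its energy is
\begin{equation}
E=qT_1\int d\sigma+\int M\,dr-\Delta_q,\qquad
\Delta_q=\int_0^\infty dr\left(M-\sqrt{M^2-q^2T_1^2}\right)<\infty .
\end{equation}
The second term is just the energy of flat branes plus $T_1\cY$.

Attach such a spike at each source, cutting off its tail smoothly within the radius $\delta L$. At a distance of order $L$ outside the deformed region, switch on the tail of the original spike. Everywhere else in a ball of radius $O(L)$, we have $|F|=O(L^{-2})$ and $|\nabla\sigma|=O(L^{-4})$. There the Born-Infeld series converges, and differs from the flat brane and Yang-Mills terms by $O(L^{-8})$ per unit volume. We compare with the original spike by cutting off all the D-strings at a common height, which is then sent to infinity. The D-string and D5-brane tensions cancel, leaving
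\begin{equation}
\boxed{\ E_{\rm split}-E_{\rm spike}\ \le\ -\frac{n^2}{20}\,T_1L+\Delta_N-\Delta_{N_O}-\Delta_{N_P}+O(L^{-3}).\ }
\label{split}
\end{equation}
The binding energies $\Delta_q$ do not depend on $L$. Hence the right hand side tends to $-\infty$ as the two bundles are separated.

\section{Discussion}

We have found that the D5$\perp$D1 and D7$\perp$D1 funnels have no unstable mode at leading order in $1/n$, but that the D5$\perp$D1 intersection can lower its energy by a finite rearrangement. In ref.~\cite{cmt}, a single bundle of D-strings was favored by comparing binding energies. Eq.~(\ref{split}) shows that this finite advantage is overcome by the long range gauge field once the bundles are far enough apart.

\medskip
\noindent{\bf Regimes of validity:}

The inequality (\ref{main}) is exact for the energy (\ref{en}), which is the limit of the matrix theory as $n\to\infty$ at fixed angular momentum. The ordering of the matrices is irrelevant in this limit. We have not treated $1/n$ corrections, or harmonics whose angular momentum grows with $n$. For $k=2$, the latter are covered in the throat by ref.~\cite{gkvw}. Our result is one of linear stability, and we have not estimated the barrier against splitting.

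The term linear in $L$ in eq.~(\ref{split}) comes from a region where the fields are arbitrarily weak and slowly varying. We therefore expect corrections to the Born-Infeld action to affect only the constant term. Closed string interactions have been neglected throughout.

\medskip
\noindent{\bf Boundary conditions:}

The split configurations agree exactly with the spike outside a ball in the D5-brane world volume, and they have $N$ D-strings extending to $\sigma=\infty$. We have not fixed the transverse positions of the D-strings there. Doing so should not protect the spike, since displacing a string by $L$ over a height $\Sigma$ costs only $T_1(\sqrt{\Sigma^2+L^2}-\Sigma)$, which vanishes as $\Sigma\to\infty$. However, we have not constructed the junction at which the two bundles would rejoin.

\medskip
\noindent{\bf Other intersections:}

For $n=2$ there is a single D-string, and the Yang-Mills energy cannot be lowered \cite{petrache}. We have not determined the smallest $n$ for which splitting is favorable. Whether the D7$\perp$D1 funnel has a similar decay channel also remains open.

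\appendix

\section{Calculus on $\cM$}

Eq.~(\ref{Di}) can be checked on the coordinates $x^l$ and $J^{lm}$. Parallel transport of $J$ along a tangent vector $z$ changes its Cartesian components by $-x^lz_jJ^{jm}-x^mJ^{lj}z_j$, and with $z_j=J^{ij}$ this reproduces eq.~(\ref{pb}). The $D^i$ are Hamiltonian vector fields, so they preserve the measure. Parallel transport preserves the measure on the fibre $SO(2k)/U(k)$ of $\cM\to S^{2k}$, so the average of a divergence $\nabla\cdot t$ vanishes too.

The commutator of two derivatives is
\begin{equation}
[\nabla_\alpha,\nabla_\beta]b_\gamma=\delta_{\alpha\gamma}b_\beta-\delta_{\beta\gamma}b_\alpha+\cF_{\alpha\beta}b_\gamma ,
\label{curv}
\end{equation}
where $\cF_{\alpha\beta}$ is the vector field on the fibre which rotates $J$ in the $\alpha\beta$ plane. A rotation commuting with $J$ does not move the point $J$. Therefore
\begin{equation}
J_{\alpha\beta}\cF_{\alpha\beta}=0,\qquad J_{\alpha\beta}J_{\gamma\delta}\cF_{\alpha\gamma}=-\cF_{\beta\delta}.
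\label{anti}
\end{equation}
Define $\cC=\av{b_\beta\cF_{\alpha\beta}b_\alpha}$. Integrating by parts and using eq.~(\ref{curv}),
\begin{equation}
\av{(\nabla\cdot b)^2-\nabla_\alpha b_\beta\nabla_\beta b_\alpha}=(2k-1)\av{|t|^2}+\cC .
\label{w1}
\end{equation}

A second expression for $\cC$ comes from the parallel four-form
\[
\Psi_{\alpha\beta\gamma\delta}=J_{\alpha\beta}J_{\gamma\delta}-J_{\alpha\gamma}J_{\beta\delta}+J_{\alpha\delta}J_{\beta\gamma}.
\]
We have $\|\omega_+\|^2-\|\omega_-\|^2=\frac12J_{\alpha\gamma}J_{\beta\delta}\omega_{\alpha\beta}\omega_{\gamma\delta}$ and $\nabla\cdot t=J_{\alpha\beta}\nabla_\alpha b_\beta$. Hence
\begin{align}
\av{\|\omega_+\|^2-\|\omega_-\|^2-(\nabla\cdot t)^2}
&=-\av{\Psi_{\alpha\beta\gamma\delta}\nabla_\alpha b_\beta\nabla_\gamma b_\delta}\nonumber\\
&=\tfrac12\av{b_\beta\Psi_{\alpha\beta\gamma\delta}\cF_{\alpha\gamma}b_\delta}=\cC .
\label{w2}
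\end{align}
The Kronecker deltas in eq.~(\ref{curv}) drop out by antisymmetry, and the last step uses $\Psi_{\alpha\beta\gamma\delta}\cF_{\alpha\gamma}=-2\cF_{\beta\delta}$, which follows from eq.~(\ref{anti}).

Next, the Jacobi identity gives $[D^i,D^j]=\{J^{ij},\,\cdot\,\}$, and so
\begin{equation}
I=\av{a^j[D^i,D^j]a^i}=\av{(D^ia^i)^2-D^ia^jD^ja^i}.
\label{I1}
\end{equation}
Since $x_iD^i=0$, only the tangential block of $D^ia^j$ contributes. This block is $\xi J_{\alpha\beta}+J_{\alpha\gamma}J_{\beta\delta}\nabla_\gamma b_\delta$. With eq.~(\ref{w1}), we obtain
\begin{equation}
I=\av{2k\xi^2+2\xi\nabla\cdot t+(2k-1)|t|^2}+\cC .
\label{I2}
\end{equation}
On the other hand, eqs.~(\ref{norms}) and (\ref{w2}) give
\[
\av{\|\psi_+\|^2-\|\psi_-\|^2-\Xi^2}=\cC-4(k-1)\av{k\xi^2+\xi\nabla\cdot t}.
\]
The difference of the last two expressions is $2(2k-1)Z$, which proves eq.~(\ref{id3}).

\section{Two spectral inequalities}

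Let $C_d(\ell)=\sum_a\ell_a(\ell_a+d-2a)$ be the Casimir of $SO(d)$ with highest weight $\ell$. The functions on the symmetric space $SO(2k+2)/U(k+1)$ consist of the representations $(m,m,0)$ for $k=2$, and $(m,m,m',m')$ for $k=3$, up to orientation \cite{helg}. By the branching rule, each tensor representation $\ell$ of $SO(2k+1)$ then appears once \cite{ram,horam}, with $m=\ell_1$ and $m'=\ell_3$. The operator $-\nabla^2=-D^iD^i$ is $C_{2k+2}-C_{2k+1}$. Setting $\ell_3=0$ for $k=2$, its eigenvalues are
\begin{equation}
\Lambda=\ell_1(\ell_1+2k-1)-\ell_2(\ell_2+2k-3)+\ell_3(\ell_3+1)\ \ge\ 2\ell_1 ,
\label{Lam}
\end{equation}
where we used $\ell_1\ge\ell_2$. In particular, $\Lambda\ge2$ on non-constant harmonics. In what follows we may restrict to fluctuations of a single $SO(2k+1)$ type, so that all spaces are finite dimensional.

\medskip
\noindent{\bf Proof that $S\ge0$:}

By eqs.~(\ref{w2}) and (\ref{w1}),
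\begin{align}
Y\equiv2S-(2k-4)\av{|b|^2}&=\av{\|\omega\|^2}+\cC\nonumber\\
&=\av{|\nabla b|^2+(2k-1)|b|^2-(\nabla\cdot b)^2}+2\cC .
\end{align}
Expand $b$ in harmonics on the fibre, which is $\mathbb{CP}^1$ or $\mathbb{CP}^3$. These form the $SO(2k)$ representations $\mu=(j,j)$ or $(j,j,0)$, with $j=0,1,\ldots$, and $\nabla$ preserves this decomposition. Each component of $b$ is a section of the homogeneous bundle on $S^{2k}$ with fibre ${\rm vector}\otimes\mu$. On such a bundle, $-\nabla^2=C_{2k+1}-C_{2k}({\rm vector}\otimes\mu)$. The $SO(2k)$ generators are those on the right of eq.~(\ref{curv}), and squaring them gives
\[
C_{2k}({\rm vector}\otimes\mu)\,b_\beta=[2k-1+C_{2k}(\mu)]\,b_\beta+2\cF_{\alpha\beta}b_\alpha .
\]
Therefore
\begin{equation}
Y=\av{b\cdot\cL b-(\nabla\cdot b)^2},\qquad\cL=C_{2k+1}-C_{2k}(\mu).
\end{equation}
The operator $\cL$ commutes with $\nabla$, and equals $-\nabla^2$ on functions. If we write $b=\nabla\epsilon+b_\perp$ with $\nabla\cdot b_\perp=0$, the gradient drops out and $Y=\av{b_\perp\cdot\cL b_\perp}$.

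For $j=0$, clearly $\cL\ge0$. For $j\ge1$, every constituent $\nu$ of ${\rm vector}\otimes\mu$ has $\nu_1\ge j$ and $\nu_2\ge j-1$. By Frobenius reciprocity and the branching rule, the $SO(2k+1)$ representations which occur have $\ell_1\ge j$ and $\ell_2\ge j-1$. Hence
\begin{align}
\cL&\ge j(j+2k-1)+(j-1)(j+2k-4)-j(j+2k-2)-j(j+2k-4)\nonumber\\
&=-(2k-4).
\end{align}
Thus $Y\ge-(2k-4)\av{|b|^2}$, which is the statement $S\ge0$. We remark that $Y$ has the form of the Yang-Mills second variation on $S^{2k}$, which must have negative modes on $S^6$ \cite{bl}. The term $(k-2)|t|^2$ in $S$ compensates for them.

\medskip
\noindent{\bf Proof that $V\ge0$:}

For $k=2$, the Casimir computation below is that of ref.~\cite{gkvw}. From eqs.~(\ref{lin}), (\ref{norms}) and (\ref{I2}),
\[
\av{\textstyle\sum_{i<j}(D^ia^j-D^ja^i)^2}+I=\av{\|\psi\|^2}+W+I=2S+6Z+W=2V .
\]
By eq.~(\ref{I1}), this can be written as $2V=\av{a\cdot{\cal O}a}$, with the symmetric operators
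\begin{equation}
({\cal O}a)^j=({\cal O}_0a)^j+D^jD^ia^i,\qquad({\cal O}_0a)^j=-D^iD^ia^j+2[D^i,D^j]a^i .
\end{equation}
Acting on $a^j=D^j\epsilon$, the operator ${\cal O}$ gives $[[D^i,D^j],D^i]\epsilon=2kD^j\epsilon$, by eq.~(\ref{pb}). So ${\cal O}$ is positive on these modes, and it preserves their orthogonal complement $D^ia^i=0$. On that complement ${\cal O}={\cal O}_0$, and it suffices to show ${\cal O}_0\ge0$.

The second term of ${\cal O}_0$ is a spin-orbit coupling. Suppose the components $a^j$ lie in the representation $\ell$, and the total representation is $\ell'\subset\ell\otimes{\rm vector}$. This term then equals $C_{2k+1}(\ell)+2k-C_{2k+1}(\ell')$. It is smallest for $\ell'=(\ell_1+1,\ell_2,\ldots)$, where it takes the value $-2\ell_1$. Hence ${\cal O}_0\ge\Lambda-2\ell_1\ge0$ by eq.~(\ref{Lam}).

\end{document}
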